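\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lle}{\preccurlyeq}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\title[A short proof of $GL(3)\times GL(2)$ subconvexity]{A short proof of subconvexity for $GL(3)\times GL(2)$ $L$-functions in $t$-aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F66}
\keywords{subconvexity, Rankin-Selberg $L$-functions, Jutila's circle method}

\begin{document}

\begin{abstract}
We give a short proof of Munshi's subconvexity theorem for the convolution of a Hecke-Maass cusp form $\pi$ for $SL(3,\mathbb Z)$ with a holomorphic or Maass Hecke cusp form $f$ for $SL(2,\mathbb Z)$. The argument needs neither an exact delta symbol nor Voronoi or Poisson summation, and it yields
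$$
L\left(\tfrac12+it,\pi\times f\right)\ll_{\pi,f,\varepsilon}(1+|t|)^{\frac32-\frac1{15}+\varepsilon}.
$$
\end{abstract}

\maketitle

\section{Introduction}

Fix a Hecke-Maass cusp form $\pi$ for $SL(3,\mathbb Z)$ and a Hecke cusp form $f$ for $SL(2,\mathbb Z)$, with normalised Fourier coefficients $\lambda_\pi(n,r)$ and $\lambda_f(n)$. Their Rankin-Selberg convolution
$$
L(s,\pi\times f)=\mathop{\sum\sum}_{n,r=1}^\infty\frac{\lambda_\pi(n,r)\lambda_f(n)}{(nr^2)^s},\qquad \operatorname{Re}s>1,
$$
is an entire $L$-function of degree six, so convexity bounds it by $(1+|t|)^{3/2+\varepsilon}$ at $s=1/2+it$. Munshi \cite{Mu} was the first to lower the exponent. His saving is $1/42$ in the preprint of 2018 and $1/51$ in the published version. Our aim is a much simpler proof of his theorem, which we obtain in the following stronger form.

\begin{theorem}
\label{mthm}
For $\pi$ and $f$ as above, with $f$ holomorphic or Maass, and for every $\varepsilon>0$,
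$$
L\left(\tfrac12+it,\pi\times f\right)\ll_{\pi,f,\varepsilon}(1+|t|)^{\frac32-\frac1{15}+\varepsilon}.
$$
\end{theorem}

The exponent is not a record. Lin and Sun \cite{LS}, following Aggarwal \cite{Ag}, removed one integral from Munshi's argument and saved $3/20$. Huang \cite{Hu} made their bound uniform in the spectral parameter of $f$. Han \cite{Ha} has recently saved $3/14$ in the spectral aspect, and expects his method to do the same in the $t$-aspect. These proofs have a common plan. They start from an exact delta symbol of Duke-Friedlander-Iwaniec type and apply the $GL(2)$ and $GL(3)$ Voronoi formulae. They then analyse a multiple oscillatory integral, and finish with Cauchy's inequality, Poisson summation and a counting problem. Much of the labour comes from the delta symbol, which brings in moduli of every size and factorisation, each with its own range of oscillation.

We detect the equation $m=n$ only approximately, by averaging the congruence $m\equiv n\bmod p$ over primes $p$ of one fixed size. This is Jutila's circle method \cite{Ju} in its most elementary form. Its error is usually controlled by Wilton's bound and Parseval's identity, as in \cite{Mu-Duke}, but the factor $m^{-it}$ prevents a direct appeal to Wilton's bound. The main point of this paper (Lemma~\ref{lem:shift}) is that this factor costs only $(t/K)^{1/2}$ once $m/n$ is confined to $1+O(1/K)$, and we can afford that loss. Since the moduli are prime, we may then use Dirichlet characters and the functional equations of the twisted $L$-functions. What remains is a single one-dimensional stationary phase integral and a one-dimensional exponential sum.

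Several ingredients are borrowed. The device that localises $m/n$ is Munshi's conductor lowering integral \cite{Mu-JAMS}. Dirichlet characters were used to detect the congruence by Leung \cite{Le}, in his variant of the trivial delta method of \cite{AHLS}. The use of Cauchy's inequality is from \cite{Mu}. So is the essential observation that the dual sum involves only an additive character in the $GL(3)$ variable, which appears here as the identity
$$
g_\chi^3\,g_{\bar\chi}^2=g_\chi
$$
for normalised Gauss sums. Finally, our use of the second derivative test corresponds to the square-root saving in the integrals of \cite{Ag} and \cite{LS}. No result of these papers is assumed below. We quote only textbook facts, and state each where it is used.

%====================
\section{The set-up}

Replacing $\pi$ by its dual if necessary, we may suppose that $t$ is large and positive.

\begin{remark}[Notation]
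We fix a small $\varepsilon>0$, and implied constants may depend on $\pi$, $f$ and $\varepsilon$. We write $A\lle B$ for $|A|\ll t^{O(\varepsilon)}B$. A quantity is negligible if it is $O_A(t^{-A})$ for every $A$. Also $e(x)=e^{2\pi ix}$, $\|x\|$ is the distance from $x$ to $\mathbb Z$, and $m\sim M$ means $M<m\leq 2M$.
\end{remark}

Put $\lambda_\pi(n)=\lambda_\pi(n,1)$, so that $\lambda_\pi(1,n)=\overline{\lambda_\pi(n)}$. The $\lambda_f(n)$ are real. Rankin-Selberg theory gives
\begin{align}
\label{rs}
\sum_{n\leq x}|\lambda_\pi(n)|^2+\sum_{n\leq x}|\lambda_f(n)|^2\ll x^{1+\varepsilon}.
\end{align}
We shall also need Wilton's bound (\cite[Theorem~5.3]{I1} and \cite[Theorem~8.1]{I2}),
\begin{align}
\label{wilton}
\sum_{m\leq x}\lambda_f(m)e(m\alpha)\ll x^{1/2}\log 2x\qquad\text{uniformly in }\alpha\in\mathbb R.
\end{align}

The Hecke relation $\lambda_\pi(n,r)=\sum_{d|(n,r)}\mu(d)\lambda_\pi(n/d,1)\lambda_\pi(1,r/d)$ (see \cite[Chapter~6]{G}) shows that
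$$
L(s,\pi\times f)=\sum_{r,d,n\geq 1}\frac{\mu(d)\overline{\lambda_\pi(r)}\,\lambda_\pi(n)\lambda_f(dn)}{(r^2d^3n)^s}.
$$
At $s=1/2+it$ the approximate functional equation \cite[Theorem~5.3 and Proposition~5.4]{IK} cuts this series off smoothly at $r^2d^3n\leq t^{3+\varepsilon}$. We insert a smooth dyadic partition in $n$, and note that $\sum_{r,d\leq t^2}|\lambda_\pi(r)|/(rd)\lle 1$ by \eqref{rs}. This gives
\begin{align}
\label{afe}
L\left(\tfrac12+it,\pi\times f\right)\lle 1+\sup\frac{|S|}{(dN)^{1/2}},\qquad
S=\sum_n\lambda_\pi(n)\lambda_f(dn)(dn)^{-it}V\left(\frac nN\right).
\end{align}
The supremum is over integers $d\geq1$ and reals $N\geq 1/2$ with $dN\leq t^{3+\varepsilon}$, and over a family of smooth functions $V$ supported in $[1,2]$ with $V^{(j)}\ll_j1$.

Write $X=dN$. We have to show that $S\lle X^{1/2}t^{43/30}$. Cauchy's inequality and \eqref{rs} give $S\lle(NX)^{1/2}$, so we may assume that
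\begin{align}
\label{range}
t^{43/15}\leq N\leq X\leq t^{3+\varepsilon}.
\end{align}
Throughout we take
\begin{align}
\label{param}
K=t^{4/5},\qquad P=t^{19/15},\qquad H=X/K,
\end{align}
and we let $\mathcal P$ be the set of primes $p\sim P$. Then $|\mathcal P|\asymp P/\log P$ and $d<P<H<P^2$. A positive integer up to $3X$ has at most two prime factors in $\mathcal P$.

\subsection{The shifted sums}
Fix a smooth $U$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$, and a smooth $W$ supported in $[1,2]$ with $\int W=1$. Set
\begin{align}
\label{G}
G(n,y)=U\left(\frac nN\right)V\left(\frac yX\right)y^{-it}\cdot\frac1K\int_{\mathbb R}W\left(\frac vK\right)\left(\frac y{dn}\right)^{iv}\dd v,
\end{align}
with $G(n,y)=0$ for $y\leq0$. The last factor is a fixed Schwartz function of $K\log(y/dn)$, and $|K\log(y/dn)|\asymp|y-dn|/H$ on the support of $G$. Hence for every $A$
\begin{align}
\label{G-bound}
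|G(n,y)|+\frac Xt\left|\frac{\partial G}{\partial y}(n,y)\right|\ll_A\left(1+\frac{|y-dn|}H\right)^{-A}.
\end{align}
For $h\in\mathbb Z$ let
$$
D(h)=\mathop{\sum\sum}_{\substack{n,m\geq1\\ m-dn=h}}\lambda_\pi(n)\lambda_f(m)G(n,m).
$$
Thus $D(0)=S$, and $D(h)=0$ for $|h|>3X$.

\begin{Lemma}
\label{lem:shift}
We have
$$
\sum_h|D(h)|\lle\frac{X(Nt)^{1/2}}K.
$$
\end{Lemma}

\begin{proof}
We free the shift in the weight from the shift in the coefficient. For real $z$ put
$$
D(h,z)=\mathop{\sum\sum}_{\substack{n\geq1,\ 1\leq m\leq 2X\\ m-dn=h}}\lambda_\pi(n)\lambda_f(m)G(n,dn+z).
$$
This is smooth and compactly supported in $z$, and $D(h,h)=D(h)$. For fixed $z$ we have
$$
\sum_hD(h,z)e(h\alpha)=\sum_{m\leq2X}\lambda_f(m)e(m\alpha)\cdot\sum_n\lambda_\pi(n)G(n,dn+z)e(-dn\alpha).
$$
So Parseval's identity and \eqref{wilton}, followed by \eqref{rs} and \eqref{G-bound}, give
$$
\sum_h|D(h,z)|^2\lle X\sum_n|\lambda_\pi(n)G(n,dn+z)|^2\lle NX\left(1+\frac{|z|}H\right)^{-2}.
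$$
The same argument gives the same bound with $(X/t)\,\partial_zD(h,z)$ in place of $D(h,z)$. As in Gallagher's proof of the large sieve \cite{Ga}, we now use
$$
|D(h,h)|^2\leq2\int_{\mathbb R}|D(h,z)\,\partial_zD(h,z)|\dd z.
$$
Summing over $h$ and applying Cauchy's inequality under the integral, we get
$$
\sum_h|D(h)|^2\lle NX\cdot\frac tX\cdot H=\frac{NXt}K.
$$
By \eqref{G-bound} the terms with $|h|>t^\varepsilon H$ make a negligible contribution to $\sum_h|D(h)|$. Cauchy's inequality on the other terms proves the lemma.
\end{proof}

\subsection{Separation of oscillation}
For $p\in\mathcal P$ let
\begin{align}
\label{Sp}
S_p=\frac1{p-1}\sum_{\substack{\chi\bmod p\\ \chi\neq\chi_0}}\;\mathop{\sum\sum}_{n,m\geq1}\lambda_\pi(n)\lambda_f(m)\chi(dn)\bar\chi(m)G(n,m).
\end{align}
The next lemma takes the place of the delta method.

\begin{Lemma}
\label{lem:delta}
We have
$$
S-\frac1{|\mathcal P|}\sum_{p\in\mathcal P}S_p\lle\frac{X(Nt)^{1/2}}{PK}.
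$$
\end{Lemma}

\begin{proof}
Since $p\nmid d$, orthogonality gives for all $n$ and $m$
\begin{align}
\label{orth}
\frac1{p-1}\sum_{\chi\neq\chi_0}\chi(dn)\bar\chi(m)=\left(\one_{p|m-dn}-\frac1{p-1}\right)+\frac{\one_{p|nm}}{p-1}-\one_{p|(n,m)}.
\end{align}
The bracket depends on $n$ and $m$ only through $h=m-dn$. For $|h|\leq3X$ its average over $p\in\mathcal P$ is $\one_{h=0}+O(1/|\mathcal P|)$. It therefore contributes
$$
S+O\Bigl(\frac1{|\mathcal P|}\sum_h|D(h)|\Bigr)
$$
to the average of $S_p$, and Lemma~\ref{lem:shift} bounds the error as required.

The last two terms of \eqref{orth} are estimated trivially. Let $q=1$ or $q\in\mathcal P$. Writing $m=dn+qj$, and using \eqref{G-bound} and Cauchy's inequality for each $j$, we find
$$
\mathop{\sum\sum}_{q|n,\ q|m}|\lambda_\pi(n)\lambda_f(m)G(n,m)|\ll\frac Hq\Bigl(\sum_{\substack{n\leq3N\\ q|n}}|\lambda_\pi(n)|^2\Bigr)^{1/2}\Bigl(\sum_{\substack{m\leq2X\\ q|m}}|\lambda_f(m)|^2\Bigr)^{1/2}.
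$$
Recall that $n$ and $m$ have at most two prime factors each in $\mathcal P$. So the average of $\one_{p|nm}/(p-1)$ is $\lle P^{-2}$, and for this term we take $q=1$. For $\one_{p|(n,m)}$ we take $q=p$ and apply Cauchy's inequality to the sum over $p$. By \eqref{rs} both terms contribute
$$
\lle\frac{H(NX)^{1/2}}{P^2}\leq\frac{(HNX)^{1/2}}P\leq\frac{X(Nt)^{1/2}}{PK},
$$
because $H\leq P^2$ and $K\leq t$.
\end{proof}

\subsection{Sketch of proof}
As a guide to the remaining sections, take $d=1$ and $N=t^3$, where the bound to beat is $S\lle N$. The error in Lemma~\ref{lem:delta} beats it if $PK>t^2$. The functional equations turn the sums over $n$ and $m$ in $S_p$ into sums of lengths $(PK)^3/N$ and $(Pt)^2/N$. The sum over $\chi$ becomes essentially $p^{-1/2}e(\pm n\bar m/p)$. The integral over $v$ becomes $K^{-1/2}$ times an exponential whose phase has size $K$ and is roughly proportional to $(n/pm)^{1/3}$. Cauchy's inequality removes $\lambda_\pi(n)$ and leaves exponential sums over $n$ with linear frequency $\bar m/p-\bar m'/p'$. The zero frequency is acceptable if $PK^2<t^3$, and the others are acceptable if $P<tK^{1/2}$. The three conditions are compatible when $t^{2/3}<K<t$, and \eqref{param} makes the three savings equal.

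%====================
\section{Functional equations}

\subsection{The dual sums}
Let $F$ be $\pi$ or $f$, and let $k=3$ or $2$ be its degree. Let $\chi$ be a non-principal character modulo $p$ with $\chi(-1)=\pm1$, and put $g_\chi=p^{-1/2}\sum_{b\bmod p}\chi(b)e(b/p)$. The series $L(s,F\times\chi)=\sum\lambda_F(n)\chi(n)n^{-s}$ continues to an entire function of polynomial growth in vertical strips, and
\begin{align}
\label{fe}
L(s,F\times\chi)=g_\chi^k\,p^{k(1/2-s)}\gamma_F^\pm(s)\,\overline{L(1-\bar s,F\times\chi)}
\end{align}
(see \cite[Chapters~3 and~7]{G} and \cite[Chapters~5 and~14]{IK}). Here
$$
\gamma_F^\pm(s)=c\prod_{j=1}^k\frac{\Gamma_{\mathbb R}(1-s+\bar\kappa_j)}{\Gamma_{\mathbb R}(s+\kappa_j)},\qquad \Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2).
$$
The numbers $c$ and $\kappa_j$ depend only on $F$ and the sign, with $|c|=1$ and $\operatorname{Re}\kappa_j>-1/2$ (the Jacquet-Shalika bound). In particular $\gamma_F^\pm$ has no pole in $\operatorname{Re}s\leq1/2$. By Stirling's formula, for $v\geq1$,
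\begin{align}
\label{stirling}
\gamma_F^\pm\left(\tfrac12+iv\right)=\exp\left(-ikv\left(\log\frac v{2\pi}-1\right)\right)\nu(v),\qquad \nu^{(j)}(v)\ll_jv^{-j},
\end{align}
where $\nu$ depends only on $F$ and the sign.

\begin{Lemma}
\label{lem:dual}
Let $(F,\Theta,Y,T)$ be $(\pi,U,N,K)$ or $(f,V,X,t)$. Let $\tilde\Theta$ be the Mellin transform of $\Theta$, and put $Y^\star=t^\varepsilon(PT)^k/Y$. For $p\in\mathcal P$ and $T/2\leq v\leq2T$, the sum $\sum_n\lambda_F(n)\chi(n)n^{-iv}\Theta(n/Y)$ differs negligibly from
$$
\frac{g_\chi^k}{2\pi}\int_{|u|\leq t^\varepsilon}\tilde\Theta\left(\tfrac12+iu\right)Y^{\frac12+iu}\gamma_F^\pm\left(\tfrac12+i(u+v)\right)\sum_{n\leq Y^\star}\frac{\overline{\lambda_F(n)\chi(n)}}{n^{1/2}}\left(\frac n{p^k}\right)^{i(u+v)}\dd u.
$$
\end{Lemma}

\begin{proof}
By Mellin inversion the sum equals
$$
\frac1{2\pi i}\int_{(2)}\tilde\Theta(s)Y^sL(s+iv,F\times\chi)\dd s.
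$$
Move the contour to $\operatorname{Re}s=-B$ with $B$ large, apply \eqref{fe}, and expand the dual series. On this line $\gamma_F^\pm(s+iv)\ll_B(T|s|)^{k(B+1/2)}$, while $\tilde\Theta$ decays faster than any power of $|s|$. By \eqref{rs} the terms with $n>Y^\star$ contribute
$$
\ll_BY^{-B}(PT)^{k(B+1/2)}(Y^\star)^{\varepsilon-B}=(PT)^{k/2}(Y^\star)^\varepsilon t^{-B\varepsilon},
$$
which is negligible as $B$ is arbitrary. For the other terms move the contour to $s=1/2+iu$. There $|\gamma_F^\pm|=1$, and the decay of $\tilde\Theta$ makes the range $|u|>t^\varepsilon$ negligible.
\end{proof}

Inserting \eqref{G} in \eqref{Sp}, we obtain
\begin{multline*}
S_p=\frac1{p-1}\sum_{\chi\neq\chi_0}\frac{\chi(d)}K\int_{\mathbb R}W\left(\frac vK\right)d^{-iv}\sum_n\lambda_\pi(n)\chi(n)n^{-iv}U\left(\frac nN\right)\\
\times\sum_m\lambda_f(m)\bar\chi(m)m^{-i(t-v)}V\left(\frac mX\right)\dd v.
\end{multline*}
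We apply Lemma~\ref{lem:dual} to both sums, with variables of integration $u$ and $u'$. The dual lengths are $N^\star=t^\varepsilon(PK)^3/N$ and $X^\star=t^\varepsilon(Pt)^2/X$. Then we replace $v$ by $v-u$ and put $\tau=t+u+u'$. Up to a negligible error this yields
\begin{multline}
\label{Sp-dual}
S_p\ll(NX)^{1/2}\sum_\pm\iint_{|u|,|u'|\leq t^\varepsilon}\\
\Bigl|\sum_{n\leq N^\star}\sum_{\substack{m\leq X^\star\\ p\nmid m}}\frac{\overline{\lambda_\pi(n)}\lambda_f(m)m^{i\tau}}{(nm)^{1/2}}\,\mathfrak C(n,m)\,\mathfrak I\left(\frac n{dpm}\right)\Bigr|\dd u\dd u',
\end{multline}
where
$$
\mathfrak C(n,m)=\frac1{p-1}\sum_{\substack{\chi\neq\chi_0\\ \chi(-1)=\pm1}}g_\chi^3g_{\bar\chi}^2\,\chi(dm)\bar\chi(n)
$$
and
$$
\mathfrak I(y)=\frac1K\int_{\mathbb R}W\left(\frac{v-u}K\right)\gamma_\pi^\pm\left(\tfrac12+iv\right)\gamma_f^\pm\left(\tfrac12+i(\tau-v)\right)y^{iv}\dd v.
$$
The function $\mathfrak I$ depends on $u$, $u'$ and the sign, but not on $p$.

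\subsection{The character sum}
From $g_\chi g_{\bar\chi}=\chi(-1)$ we get $g_\chi^3g_{\bar\chi}^2=g_\chi$. As $\chi$ is primitive, for $p\nmid m$ and every $n$ (multiples of $p$ included) we have
$$
g_\chi\,\chi(m)\bar\chi(n)=\frac1{p^{1/2}}\sum_{b=1}^{p-1}\chi(b)e\left(\frac{bn\bar m}p\right),
$$
where $m\bar m\equiv1\bmod p$. Summing over $\chi$, we find
$$
\mathfrak C(n,m)=\frac1{p^{1/2}}\sum_{b=1}^{p-1}c_b\,e\left(\frac{bn\bar m}p\right),\qquad
c_b=\frac{\one_{p|bd-1}\pm\one_{p|bd+1}}2-\frac{1\pm1}{2(p-1)}.
$$
All we need is that $c_b$ is independent of $n$ and $m$, and that $\sum_b|c_b|\leq2$.

We now average \eqref{Sp-dual} over $p$ and split the sum over $m$ into blocks $m\sim M$. With $u$, $u'$, $M$ and the sign held fixed, we choose for each $p$ the residue $b=b_p$ whose sum over $n$ and $m$ is largest in absolute value. Each absolute value can be replaced by a unimodular factor depending on $p$. It follows that
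\begin{align}
\label{to-sigma}
\frac1{|\mathcal P|}\sum_{p\in\mathcal P}|S_p|\lle1+\frac{(NX)^{1/2}}{P^{3/2}}\sup|\Sigma|,
\end{align}
with
$$
\Sigma=\sum_{n\leq N^\star}\frac{\overline{\lambda_\pi(n)}}{n^{1/2}}\sum_{p\in\mathcal P}\sum_{\substack{m\sim M\\ p\nmid m}}\beta_{p,m}\,e\left(\frac{b_pn\bar m}p\right)\mathfrak I\left(\frac n{dpm}\right).
$$
The supremum is over the sign, $|u|,|u'|\leq t^\varepsilon$, $1/2\leq M\leq X^\star$, residues $b_p$ prime to $p$, and complex numbers with $|\beta_{p,m}|\leq|\lambda_f(m)|m^{-1/2}$. We fix all of these from now on. By \eqref{rs},
\begin{align}
\label{beta}
\sum_{p,m}|\beta_{p,m}|^2\lle P.
\end{align}

%====================
\section{Evaluation of the integral}

Put $\eta=K/\tau$, so that $\eta\asymp t^{-1/5}$, and let $J=[1/2,10]$.

\begin{Lemma}
\label{lem:integral}
With $x=2\pi\tau^2y/K^3$ we have, for all $y>0$,
$$
\mathfrak I(y)=K^{-1/2}\Phi(x)e^{iK\psi(x)}+O(t^{-100}).
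$$
Here $\Phi$ vanishes outside $J$ and $\psi$ is real. On $J$ both functions are smooth, with $\Phi,\Phi'\ll1$ and
\begin{align}
\label{psi}
\frac{\mathrm d^j}{\mathrm dx^j}\left(\psi(x)-3x^{1/3}\right)\ll\eta\qquad(0\leq j\leq3).
\end{align}
\end{Lemma}

\begin{proof}
Substituting $v=Kw$ and using \eqref{stirling}, we get $\mathfrak I(y)=\int a(w)e^{iK\phi(w,x)}\dd w$. The amplitude $a$ is independent of $x$, is supported in $[0.9,2.1]$, and satisfies $a^{(j)}\ll_j1$. The phase is
$$
\phi(w,x)=w\log x-3w(\log w-1)+2\int_0^w\log(1-\eta\xi)\dd\xi,
$$
so that
$$
\frac{\partial\phi}{\partial w}=\log x-\log\frac{w^3}{(1-\eta w)^2},\qquad
\frac{\partial^2\phi}{\partial w^2}=-\frac3w-\frac{2\eta}{1-\eta w}.
$$
On the support of $a$ we have $0.7\leq w^3(1-\eta w)^{-2}\leq9.5$. Thus for $x\notin J$ the first derivative of $\phi$ in $w$ is bounded away from zero, and the higher ones are bounded. Repeated integration by parts shows that $\mathfrak I(y)$ is then negligible.

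Let $x\in J$. For $1/2\leq w\leq3$ we have $\partial^2\phi/\partial w^2\leq-1$, and this interval contains exactly one stationary point $w_0$. By the implicit function theorem $w_0$ is a smooth function of $(x,\eta)$ near the compact set $J\times\{0\}$, and it equals $x^{1/3}$ at $\eta=0$. Hence $\psi(x)=\phi(w_0,x)$ is also smooth in $(x,\eta)$, and equals $3x^{1/3}$ at $\eta=0$. This gives \eqref{psi}. The classical stationary phase expansion \cite[Theorem~7.7.5]{Ho} states that for each fixed $\ell$
$$
\int a(w)e^{iK\phi(w,x)}\dd w=K^{-1/2}e^{iK\psi(x)}\sum_{0\leq j<\ell}K^{-j}a_j(x)+O_\ell(K^{-\ell}),
$$
uniformly for $x\in J$ and small $\eta$. Each $a_j(x)$ is a linear combination of $a(w_0),\dots,a^{(2j)}(w_0)$ with coefficients smooth in $(x,\eta)$, so $a_j,a_j'\ll_j1$. We take $\ell=125$ and let $\Phi$ be the sum over $j$.
\end{proof}

%====================
\section{Cauchy and van der Corput}

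\subsection{Cauchy inequality}
Let $\Delta=dK^3/(2\pi\tau^2)$ and $R=\Delta PM$. When Lemma~\ref{lem:integral} is applied to $\Sigma$ we have $x=n/(\Delta pm)$, so the main term is supported on $n\asymp R$. From \eqref{range}, \eqref{param} and $1/2\leq M\leq X^\star$ we see that
\begin{align}
\label{sizes}
t^{5/3}\ll R\lle\frac{(PK)^3}N,\qquad M\lle\frac{(Pt)^2}N,\qquad M\leq t^{5/3+\varepsilon}\leq PK.
\end{align}
The error term of Lemma~\ref{lem:integral} contributes $O(t^{-50})$ to $\Sigma$. In the main term we apply Cauchy's inequality to the sum over $n$, use \eqref{rs}, and then drop the condition $n\leq N^\star$. This gives
\begin{align}
\label{cauchy}
\Sigma\lle K^{-1/2}\Omega^{1/2}+t^{-50},
\end{align}
where
$$
\Omega=\sum_{n\geq1}\Bigl|\sum_{p,m}\beta_{p,m}\,e\left(\frac{b_pn\bar m}p\right)\Phi\left(\frac n{\Delta pm}\right)e^{iK\psi(n/(\Delta pm))}\Bigr|^2.
$$
Expanding the square and using $2|\beta\beta'|\leq|\beta|^2+|\beta'|^2$ together with \eqref{beta}, we obtain
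\begin{align}
\label{omega}
\Omega\lle P\max_{p,m}\sum_{p',m'}|E|,\qquad
E=\sum_n\Phi\left(\frac ny\right)\overline{\Phi\left(\frac n{y'}\right)}e\bigl(\theta n+\rho(n)\bigr).
\end{align}
Here $y=\Delta pm$ and $y'=\Delta p'm'$ lie in $[R,4R]$, and
$$
\theta=\frac{b_p\bar m}p-\frac{b_{p'}\overline{m'}}{p'},\qquad
\rho(\xi)=\frac K{2\pi}\left(\psi\left(\frac\xi y\right)-\psi\left(\frac\xi{y'}\right)\right).
$$

The sum $E$ runs over the interval $I=yJ\cap y'J$, on which $\xi\asymp R$. With $\psi_j(x)=x^j\psi^{(j)}(x)$ we have
$$
\xi^j\rho^{(j)}(\xi)=\frac K{2\pi}\left(\psi_j\left(\frac\xi y\right)-\psi_j\left(\frac\xi{y'}\right)\right).
$$
By \eqref{psi}, $\psi_1'(x)=\frac13x^{-2/3}+O(\eta)$ and $\psi_2'(x)=-\frac29x^{-2/3}+O(\eta)$ on $J$. So the mean value theorem gives, on $I$,
\begin{align}
\label{rho}
|\rho'|\asymp\frac ZR,\qquad|\rho''|\asymp\frac Z{R^2},\qquad\text{where}\quad Z=\frac{K|y-y'|}R\leq3K.
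\end{align}
In particular $\rho'$ is monotone. If $Z=0$ then $\rho$ vanishes identically.

We use the first and second derivative tests \cite[Theorems~2.1 and~2.2]{GK}. For a smooth real function $g$ on an interval of length $O(R)$, and $0<\lambda\leq1$, they state that
\begin{align}
\label{test1}
\sum_ne(g(n))&\ll\lambda^{-1}&&\text{if $g'$ is monotone and $\|g'\|\geq\lambda$},\\
\label{test2}
\sum_ne(g(n))&\ll R\lambda^{1/2}+\lambda^{-1/2}&&\text{if $|g''|\asymp\lambda$}.
\end{align}
The weight in $E$ has supremum and total variation $O(1)$, so by partial summation both bounds apply to $E$, with $g(\xi)=\theta\xi+\rho(\xi)$. We fix $(p,m)$ and sum over $(p',m')$.

\subsection{The zero frequency}

\begin{Lemma}
\label{lem:zero}
The pairs $(p',m')$ with $\theta\in\mathbb Z$ contribute $\lle R$ to $\sum|E|$.
\end{Lemma}

\begin{proof}
Both fractions in $\theta$ are reduced, so $\theta\in\mathbb Z$ forces $p'=p$ and $m'=m+jp$ with $|j|\leq M/P$. For $j=0$ we use the trivial bound $E\ll R$. For $j\neq0$ we have $Z\geq KP|j|/M\geq|j|$ by \eqref{sizes}. Also $\rho'\ll K/R=o(1)$, so $\|\theta+\rho'\|=|\rho'|\gg|j|/R$. Now \eqref{test1} gives $E\ll R/|j|$, and we sum over $j$.
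\end{proof}

\subsection{The non-zero frequencies}

\begin{Lemma}
\label{lem:nonzero}
The pairs $(p',m')$ with $\theta\notin\mathbb Z$ contribute $\lle K^{1/2}P(P+M)$ to $\sum|E|$.
\end{Lemma}

\begin{proof}
If $|\rho'|\leq\|\theta\|/2$ throughout $I$, then $E\ll\|\theta\|^{-1}$ by \eqref{test1}. Otherwise \eqref{rho} shows that $Z\gg R\|\theta\|$, and \eqref{test2} gives
$$
E\ll Z^{1/2}+RZ^{-1/2}\ll Z^{1/2}\|\theta\|^{-1}.
$$
In either case $E\ll K^{1/2}\|\theta\|^{-1}$.

Distinct fractions modulo $1$ with denominators in $\mathcal P$ are at least $(2P)^{-2}$ apart. Each of them equals $b_{p'}\overline{m'}/p'$ for at most $1+M/P$ pairs $(p',m')$. Hence
$$
\sum_{\substack{p',m'\\ \theta\notin\mathbb Z}}\frac1{\|\theta\|}\ll\left(1+\frac MP\right)\sum_{1\leq j\leq4P^2}\frac{P^2}j\lle P(P+M),
$$
which proves the lemma.
\end{proof}

It remains to collect the estimates. By \eqref{omega}, Lemmas~\ref{lem:zero} and~\ref{lem:nonzero}, and \eqref{sizes},
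$$
\Omega\lle\frac{P^4K^3}N+P^3K^{1/2}+\frac{P^4K^{1/2}t^2}N.
$$
We substitute this in \eqref{cauchy} and \eqref{to-sigma}, and add the error from Lemma~\ref{lem:delta}. Since $N\leq X\leq t^{3+\varepsilon}$, the result is
$$
\frac S{X^{1/2}}\lle\frac{t^{7/2}}{PK}+P^{1/2}K+\frac{t^{3/2}}{K^{1/4}}+\frac{P^{1/2}t}{K^{1/4}}.
$$
With $K=t^{4/5}$ and $P=t^{19/15}$ the third term is $t^{13/10}$, and each of the other three is $t^{43/30}=t^{3/2-1/15}$. By \eqref{afe}, and since $\varepsilon$ is arbitrary, this proves Theorem~\ref{mthm}.

%====================
\end{document}
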